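\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\zero}{\hat{0}}
\newcommand{\one}{\hat{1}}

\begin{document}

\title[A quadratic bound from a modular chain]{A quadratic bound on the M\"obius function of a lattice with a modular chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley asked how large the M\"obius number of an $n$-element lattice can be. Subspace lattices reach $n^{2-o(1)}$. We prove the matching upper bound $n^{2}$ for lattices with a maximal chain of modular elements, a class that includes all semimodular supersolvable lattices, and for subgroup lattices of finite solvable groups. The bound comes from a counterpart for cardinalities of Stanley's factorization theorem: if such a lattice has exponents $d_1,\dots,d_r$, then it has at least $\prod(1+\sqrt{d_i})$ elements.
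\end{abstract}

\maketitle

\section{Introduction and background}\label{sec:Intro}

A chain of modular elements makes the M\"obius function of a lattice factor, much as a chief series does for a solvable group. This is one of the main uses of the supersolvable lattices introduced by Stanley in \cite{Stanley:1972}. We begin with the two classical factorizations, and define the terms below. All lattices and groups are finite.

\begin{thm}[Stanley \cite{Stanley:1972}; Kratzer and Th\'evenaz \cite{KT}]\label{thm:Old}\
\begin{enumerate}
\item Let $L$ be an upper semimodular supersolvable lattice with chief chain $\zero=m_0\lessdot\cdots\lessdot m_r=\one$. If $d_i$ atoms lie below $m_i$ but not below $m_{i-1}$, then $|\mu(\zero,\one)|=d_1\cdots d_r$.
\item Let $G$ be a solvable group with chief series $G=N_0>\cdots>N_r=1$. If $N_{i-1}/N_i$ has $d_i$ complements in $G/N_i$, then $|\mu(1,G)|=d_1\cdots d_r$.
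\end{enumerate}
\end{thm}

These formulas do not say how the M\"obius number compares with the size of the lattice. For bounded posets with $n$ elements, the largest value of $|\mu(\zero,\one)|$ is exponential in $n$, and was determined by Ziegler \cite{Ziegler}. The same problem for lattices is posed among the exercises of \cite[Chapter 3]{Stanley:2012}. Lattices of subspaces give $n^{2-o(1)}$, and Stanley suggests that the exponent $2$ may be best possible. The general upper bound of \cite[Section 5]{Ziegler} is subexponential.

We now recall the definitions, following Foldes and Woodroofe \cite{FW}. Call $(z,y)$ a \emph{modular pair} if
\begin{equation}\label{eq:ModPair}
x\vee(z\wedge y)=(x\vee z)\wedge y\qquad\text{for all }x\le y.
\end{equation}
An element $m$ is \emph{left-modular} if all pairs $(m,y)$ are modular, and \emph{right-modular} if all pairs $(z,m)$ are modular. We call $m$ \emph{modular} if it has both properties. A maximal chain is a \emph{chief chain} if it generates a distributive sublattice together with any other chain, and a lattice having one is \emph{supersolvable}.

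A maximal chain of modular elements is always a chief chain \cite{Stanley:1972}. Foldes and Woodroofe determined exactly how much right-modularity a chief chain must have. In an upper semimodular lattice the distinction disappears, and every chief chain consists of modular elements. Given a maximal chain $\zero=m_0\lessdot\cdots\lessdot m_r=\one$ of modular elements, we write $d_i$ for the number of atoms below $m_i$ but not below $m_{i-1}$, and call these numbers the \emph{exponents}.

In this paper, we show that the exponents control the size of the lattice as well as its M\"obius number.

\begin{thm}\label{thm:Main}
If a lattice $L$ has a maximal chain of modular elements, with exponents $d_1,\dots,d_r$, then
\begin{equation}\label{eq:Main}
|L|\ \ge\ \prod_{i=1}^{r}\left(1+\sqrt{d_i}\right).
\end{equation}
Equality holds if and only if $L$ is Boolean. Consequently,
\[
|\mu(\zero,\one)|\ \le\ \sum_{x\in L}|\mu(\zero,x)|\ \le\ |L|^{2}.
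\]
\end{thm}

Subspace lattices satisfy the hypothesis, so Theorem~\ref{thm:Main} determines the optimal exponent in Stanley's problem for this class. There is no error term, and no constant depending on the rank.

\begin{cor}\label{cor:Semimodular}
If a supersolvable lattice is upper or lower semimodular, then $|\mu(x,y)|\le|[x,y]|^{2}$ for each of its intervals.
\end{cor}

For instance, let $L$ be the intersection lattice of a supersolvable hyperplane arrangement. The sum in Theorem~\ref{thm:Main} is the number of regions if the arrangement is real \cite{Zaslavsky}, and the total Betti number of the complement if it is complex \cite{OS}. Each of these is therefore at most the square of the number of flats.

The inequality \eqref{eq:Main} can be refined by rank. Write $W_j$ for the number of elements of rank $j$, and $e_j$ for the $j$th elementary symmetric function.

\begin{thm}\label{thm:Whitney}
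Under the hypothesis of Theorem~\ref{thm:Main}, for every $j\ge0$ we have
\[
W_0+W_1+\cdots+W_j\ \ge\ \sum_{i=0}^{j}e_i\left(\sqrt{d_1},\dots,\sqrt{d_r}\right).
\]
\end{thm}

The method also applies to certain chains that are not maximal. In particular it covers subgroup lattices of solvable groups, which need not be graded.

\begin{thm}\label{thm:Groups}
Let $G$ and $d_1,\dots,d_r$ be as in Theorem~\ref{thm:Old}~(2). Then at least $\prod(1+\sqrt{d_i})$ subgroups $H$ of $G$ satisfy $\mu(H,G)\ne0$. In particular, $|\mu(1,G)|$ is at most the square of the number of subgroups of $G$.
\end{thm}

The idea of the proof is as follows. Let $m$ be a modular element with $d$ complements. If $b$ and $b'$ lie below $m$ and have meet $\zero$, then a complement $a$ can be recovered from $a\vee b$ and $a\vee b'$. Thus the numbers of values taken by these two joins have product at least $d$. A determinant of Wilf and Lindstr\"om lets us assign such partners $b'$ bijectively to all the elements $b$ at which the M\"obius function is nonzero. The elements so produced again have nonzero M\"obius function, so the step can be repeated along the chain with no loss.

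\begin{rem}
These results fall short of a solution to Stanley's problem for all lattices, and indeed for all supersolvable lattices. We use right-modularity in an essential way, and we will see that \eqref{eq:Main} can fail for an arbitrary chief chain.
\end{rem}

\subsection*{Organization}
Section~\ref{sec:Prelim} collects the known facts that we need. Section~\ref{sec:Step} treats a single modular element, and contains the main counting argument. We iterate it in Section~\ref{sec:Chains} to obtain Theorems~\ref{thm:Main} and~\ref{thm:Whitney} and Corollary~\ref{cor:Semimodular}, and deduce Theorem~\ref{thm:Groups} in Section~\ref{sec:Groups}. Examples showing the limits of the results appear in Section~\ref{sec:Sharp}, and open questions in Section~\ref{sec:Questions}.

\section{Preliminaries}\label{sec:Prelim}

We refer to \cite[Chapter 3]{Stanley:2012} for background on M\"obius functions. The \emph{support} of a lattice $L$ is the set
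\[
S(L)=\{x\in L:\mu(\zero,x)\ne0\}.
\]
Notice that $S([\zero,m])=S(L)\cap[\zero,m]$ for each $m\in L$.

A \emph{complement} of $b$ is an element $y$ with $y\wedge b=\zero$ and $y\vee b=\one$. We use one result without proof.

\begin{lem}[Crapo's complementation theorem \cite{Crapo}]\label{lem:Crapo}
If $C$ is the set of complements of an element of a lattice, then
\[
\mu(\zero,\one)=\sum_{\substack{y,z\in C\\ y\le z}}\mu(\zero,y)\,\mu(z,\one).
\]
\end{lem}

The determinant in the next lemma is due to Wilf \cite{Wilf} and Lindstr\"om \cite{Lindstrom}. The idea of extracting a permutation or matching from it goes back to Dowling and Wilson \cite{DW} and Dowling \cite{Dowling}. We give the proof, since we allow the M\"obius function to vanish.

\begin{lem}\label{lem:Permutation}
Let $I$ be an order ideal of a lattice $L$, and let $T=I\cap S(L)$. There is a permutation $\pi$ of $T$ such that $b\wedge\pi(b)=\zero$ for every $b\in T$.
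\end{lem}

\begin{proof}
We may assume that $T$ is nonempty. Consider three matrices with rows and columns indexed by $T$. Let $Z(z,b)$ be $1$ if $z\le b$, and $0$ otherwise. Let $D$ be diagonal with entries $\mu(\zero,z)$, and let $M=Z^{\mathsf T}DZ$.

If $b,b'\in T$, then every $z\le b\wedge b'$ lies in $I$, so either $z\in T$ or $\mu(\zero,z)=0$. Hence
\[
M(b,b')=\sum_{z\le b\wedge b'}\mu(\zero,z)=
\begin{cases}1&\text{if }b\wedge b'=\zero,\\0&\text{otherwise.}\end{cases}
\]
With respect to a linear extension, $Z$ is triangular with ones on the diagonal. Thus $\det M=\prod_{z\in T}\mu(\zero,z)\ne0$. Any nonzero term in the expansion of $\det M$ gives the required permutation.
\end{proof}

The last preliminary is the usual transposition property of a modular element. Each side of modularity supplies one half of it.

\begin{lem}\label{lem:Transpose}
Let $a$ be a complement of a modular element $m$. Then $b\mapsto a\vee b$ is an isomorphism from $[\zero,m]$ to $[a,\one]$, with inverse $x\mapsto x\wedge m$.
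\end{lem}

\begin{proof}
Both maps preserve order. For $b\le m$, right-modularity gives $(b\vee a)\wedge m=b\vee(a\wedge m)=b$. For $x\ge a$, left-modularity gives $a\vee(m\wedge x)=(a\vee m)\wedge x=x$.
\end{proof}

\section{Counting outside a modular element}\label{sec:Step}

In this section, we compare the support of $L$ with that of $[\zero,m]$. We say that an element $m\ne\one$ is \emph{split} if it is modular and each of its complements is an atom. We allow $m$ to have no complements.

\begin{lem}\label{lem:Coatom}
A modular coatom $m$ is split, and its complements are exactly the atoms that are not below $m$.
\end{lem}

\begin{proof}
An atom not below the coatom $m$ is clearly a complement. Conversely, let $a$ be a complement, so that $a\ne\zero$, and let $\zero<z\le a$. Then $z\not\le m$, so $z\vee m=\one$. Left-modularity now gives $z=z\vee(m\wedge a)=(z\vee m)\wedge a=a$.
\end{proof}

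We first compute the M\"obius function, by the standard application of Lemma~\ref{lem:Crapo}. What matters for us is that no cancellation occurs.

\begin{lem}\label{lem:Mobius}
Let $m$ be split, and suppose that $x\vee m=\one$. If $k(x)$ denotes the number of complements of $m$ lying below $x$, then
\[
\mu(\zero,x)=-k(x)\,\mu(\zero,x\wedge m).
\]
\end{lem}

\begin{proof}
Put $b=x\wedge m$. We claim that the complements of $b$ in $[\zero,x]$ are exactly the complements of $m$ that lie below $x$. For $y\le x$ we have $y\wedge b=y\wedge m$, so the conditions on meets agree. If $y\vee b=x$, then $y\vee m=x\vee m=\one$. Conversely, if $y\le x$ is a complement of $m$, then $y\vee b=x$ by Lemma~\ref{lem:Transpose}. This proves the claim.

Each such $y$ is an atom, so these elements form an antichain and satisfy $\mu(\zero,y)=-1$. Moreover, $[y,x]\cong[\zero,b]$ by Lemma~\ref{lem:Transpose}. The result follows on applying Lemma~\ref{lem:Crapo} to $b$ in the lattice $[\zero,x]$.
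\end{proof}

We come to the main step.

\begin{prop}\label{prop:Step}
Let $m$ be a split element of $L$, let $C$ be its set of complements, and let $d=|C|$. Let $I$ be an order ideal of $[\zero,m]$, and put $T=I\cap S(L)$. Then the set
\[
T^{+}=\{a\vee b: a\in C,\ b\in T\}
\]
is contained in $S(L)\setminus[\zero,m]$, and has at least $\sqrt d\,|T|$ elements.
\end{prop}

\begin{proof}
Let $x=a\vee b$, with $a\in C$ and $b\in T$. Then $x\vee m=\one$, so $x\not\le m$. By Lemma~\ref{lem:Transpose} we have $x\wedge m=b$. Since $k(x)\ge1$ and $\mu(\zero,b)\neq0$, Lemma~\ref{lem:Mobius} shows that $x\in S(L)$.

To count these elements, define for $b\le m$
\[
F(b)=\{a\vee b:a\in C\},\qquad f(b)=|F(b)|.
\]
Every element of $F(b)$ meets $m$ in $b$. The sets $F(b)$ are therefore disjoint, and $|T^{+}|=\sum_{b\in T}f(b)$.

Now suppose that $b,b'\le m$ and $b\wedge b'=\zero$. The isomorphism of Lemma~\ref{lem:Transpose} preserves meets, so for each $a\in C$ we have
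\[
(a\vee b)\wedge(a\vee b')=a\vee(b\wedge b')=a.
\]
Thus $a\mapsto(a\vee b,\,a\vee b')$ is an injection from $C$ to $F(b)\times F(b')$, and
\begin{equation}\label{eq:Product}
f(b)f(b')\ge d.
\end{equation}
The set $I$ is also an order ideal of $L$, so we may take a permutation $\pi$ of $T$ as in Lemma~\ref{lem:Permutation}. By the arithmetic--geometric mean inequality and \eqref{eq:Product},
\begin{equation}\label{eq:AMGM}
|T^{+}|=\sum_{b\in T}\frac{f(b)+f(\pi(b))}{2}\ \ge\ \sum_{b\in T}\sqrt{f(b)f(\pi(b))}\ \ge\ \sqrt d\,|T|,
\end{equation}
as required.
\end{proof}

Taking $I=[\zero,m]$ in Proposition~\ref{prop:Step} and $x=\one$ in Lemma~\ref{lem:Mobius}, we obtain a statement that assumes nothing about the structure of $[\zero,m]$.

\begin{cor}\label{cor:Step}
If $m$ is a split element of $L$ with $d$ complements, then
\[
|S(L)|\ge(1+\sqrt d)\,|S([\zero,m])|\qquad\text{and}\qquad\mu(\zero,\one)=-d\,\mu(\zero,m).
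\]
\end{cor}

\section{Chains of modular elements}\label{sec:Chains}

We say that a chain $\zero=m_0<m_1<\cdots<m_r=\one$ is a \emph{split chain} if each $m_{i-1}$ is a split element of the lattice $[\zero,m_i]$. Its $i$th \emph{exponent} $d_i$ is the number of complements of $m_{i-1}$ in $[\zero,m_i]$. By Lemma~\ref{lem:Coatom}, a maximal chain of modular elements is a split chain, and the two definitions of the exponents agree.

Given a split chain, define
\[
\rho(x)=\#\{\,i: 1\le i\le r\text{ and }x\wedge m_i\not\le m_{i-1}\,\}.
\]
This function is weakly order preserving. When the chain is a chief chain, $\rho$ is the rank function of $L$ \cite[Section 4]{FW}.

\begin{thm}\label{thm:Split}
Let $L$ have a split chain with exponents $d_1,\dots,d_r$. Then $|\mu(\zero,\one)|=d_1\cdots d_r$, and for every $j\ge0$,
\begin{equation}\label{eq:Split}
\#\{x\in S(L):\rho(x)\le j\}\ \ge\ \sum_{i=0}^{j}e_i\left(\sqrt{d_1},\dots,\sqrt{d_r}\right).
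\end{equation}
In particular, $|S(L)|\ge\prod(1+\sqrt{d_i})$ and $|\mu(\zero,\one)|\le|S(L)|^2$.
\end{thm}

\begin{proof}
The formula for $\mu(\zero,\one)$ follows by iterating Corollary~\ref{cor:Step}. We prove \eqref{eq:Split} by induction on $r$. When $r=0$, both sides are $1$.

Let $r\ge1$, and put $m=m_{r-1}$. The function $\rho$ restricts on $[\zero,m]$ to the corresponding function for the chain $m_0<\cdots<m_{r-1}$. Let
\[
T_j=\{b\in S(L): b\le m\text{ and }\rho(b)\le j\},
\]
with $T_{-1}=\emptyset$. Since $\rho$ is order preserving, $T_j$ is the intersection of $S(L)$ with an order ideal of $[\zero,m]$.

If $a$ is a complement of $m$ and $b\le m$, then Lemma~\ref{lem:Transpose} gives $(a\vee b)\wedge m_i=b\wedge m_i$ for all $i<r$. Also $a\vee b\not\le m$, so $\rho(a\vee b)=\rho(b)+1$. By Proposition~\ref{prop:Step}, the set counted in \eqref{eq:Split} therefore contains the disjoint sets $T_j$ and $T_{j-1}^{+}$, and has at least
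\[
|T_j|+\sqrt{d_r}\,|T_{j-1}|
\]
elements. Now \eqref{eq:Split} follows from the inductive hypothesis and the identity
\[
e_i(t_1,\dots,t_r)=e_i(t_1,\dots,t_{r-1})+t_r\,e_{i-1}(t_1,\dots,t_{r-1}).
\]
The final assertions follow on taking $j=r$, since $(1+\sqrt{d_i})^2\ge d_i$.
\end{proof}

Theorem~\ref{thm:Whitney} is immediate from Theorem~\ref{thm:Split}.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
The inequality \eqref{eq:Main} is part of Theorem~\ref{thm:Split}. We prove the other assertions by induction on $r$, the case $r=0$ being trivial. Put $m=m_{r-1}$ and $d=d_r$.

Since $m$ is a coatom, Lemma~\ref{lem:Mobius} applies to every $x\not\le m$. Fix $b\le m$. By Lemma~\ref{lem:Transpose}, each complement of $m$ lies below exactly one element $x$ with $x\wedge m=b$. Hence the sum of $k(x)$ over all $x\not\le m$ with $x\wedge m=b$ is $d$. It follows that
\[
\sum_{x\in L}|\mu(\zero,x)|=(1+d)\sum_{b\le m}|\mu(\zero,b)|.
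\]
Iterating, we find that this sum is $\prod(1+d_i)$. By \eqref{eq:Main}, it is at most $|L|^2$.

A Boolean lattice has all exponents equal to $1$, and gives equality in \eqref{eq:Main}. Conversely, suppose that equality holds. Then it holds throughout
\[
|L|\ \ge\ |S(L)|\ \ge\ (1+\sqrt d)\,|S([\zero,m])|\ \ge\ \prod_{i=1}^{r}\left(1+\sqrt{d_i}\right).
\]
In particular $S(L)=L$. Thus $[\zero,m]$ also gives equality in \eqref{eq:Main}, and is Boolean by induction. Since $\mu(\zero,\one)\ne0$, we have $d\ge1$.

Equality must also hold term by term in \eqref{eq:AMGM} for $T=[\zero,m]$, so $f(b)=\sqrt d$ for every $b\le m$. As $F(m)=\{\one\}$, we obtain $d=1$. If $a$ is the unique complement of $m$, then counting shows that $L$ is the disjoint union of $[\zero,m]$ and $[a,\one]$. By Lemma~\ref{lem:Transpose} these intervals are isomorphic, and for $b,c\le m$ we have $b\le a\vee c$ exactly when $b\le c$. So $L$ is the product of $[\zero,m]$ with a $2$-element chain, and is Boolean.
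\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Semimodular}]
Supersolvability is self-dual and passes to intervals \cite{Stanley:1972}, and semimodularity also passes to intervals. So it suffices to bound $\mu(\zero,\one)$ for an upper semimodular supersolvable lattice. In view of Theorem~\ref{thm:Main}, we need only recall why an element $m$ of a chief chain is then modular.

By \cite[Theorem 1.2 and Lemma 1.3]{FW}, the element $m$ is left-modular and satisfies $\rho(m\vee u)+\rho(m\wedge u)=\rho(m)+\rho(u)$ for all $u$. Let $b\le m$, let $z$ be arbitrary, and put $c=b\vee(z\wedge m)$. Then $c\wedge z=z\wedge m$ and $c\vee z=b\vee z$. Using the rank identity for $u=b\vee z$ and for $u=z$, and then semimodularity, we get
\begin{align*}
\rho\big((b\vee z)\wedge m\big)&=\rho(b\vee z)+\rho(m)-\rho(z\vee m)\\
&=\rho(c\vee z)+\rho(c\wedge z)-\rho(z)\ \le\ \rho(c).
\end{align*}
As $c\le(b\vee z)\wedge m$, these two elements are equal. Thus $m$ is right-modular.
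\end{proof}

\section{Solvable groups}\label{sec:Groups}

In this section, we check that a chief series is a split chain in the dual of the subgroup lattice. Both of the facts required are well known.

\begin{proof}[Proof of Theorem~\ref{thm:Groups}]
Let $L$ consist of the subgroups of $G$, ordered by reverse inclusion. Then $S(L)$ is the set of subgroups $H$ with $\mu(H,G)\ne0$. Take $m_i=N_i$, so that $[\zero,m_i]$ is the dual of the subgroup lattice of $G/N_i$. By Theorem~\ref{thm:Split}, it suffices to show that each $m_{i-1}$ is split in $[\zero,m_i]$. After passing to $G/N_i$, we must show that an abelian minimal normal subgroup $N$ of a group $G$ is split.

In the dual lattice, \eqref{eq:ModPair} asserts that
\[
X\cap\langle Z,Y\rangle=\langle X\cap Z,\,Y\rangle\qquad\text{whenever }Y\subseteq X.
\]
The right side is always contained in the left. If $Z$ or $Y$ is normal, then the left side is $X\cap ZY$, which equals $(X\cap Z)Y$ by Dedekind's identity, and so equality holds. Thus $N$ is modular.

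Now let $H$ be a complement of $N$. It is a proper subgroup, since $N\ne1$. Suppose that $H\subseteq K\subsetneq G$. The subgroup $K\cap N$ is normalized by $K$ and by the abelian group $N$, and hence by $KN=G$. It is not $N$, since otherwise $K\supseteq HN=G$. By minimality of $N$ we have $K\cap N=1$, and so $K=H(K\cap N)=H$. Thus $H$ is a maximal subgroup, that is, an atom of the dual lattice.
\end{proof}

\begin{rem}
The same argument applies to the chief factors inside the solvable radical $R$ of an arbitrary group $G$. By Corollary~\ref{cor:Step}, the inequality
\[
|\mu(1,G)|\le\big(\#\{H:\mu(H,G)\ne0\}\big)^2
\]
holds for $G$ whenever it holds for $G/R$.
\end{rem}

\section{How sharp are the bounds?}\label{sec:Sharp}

We first recall the example behind Stanley's suggestion. Let $L$ be the lattice of subspaces of $\mathbb{F}_2^{\,r}$, and let $n=|L|$. This lattice is modular and geometric, and it is the subgroup lattice of an abelian group, so all of our theorems apply to it. Its exponents are $d_i=2^{i-1}$, and $|\mu(\zero,\one)|=2^{r(r-1)/2}$.

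The number of $j$-dimensional subspaces lies between $2^{j(r-j)}$ and $4\cdot2^{j(r-j)}$, since $\prod_{i\ge1}(1-2^{-i})^{-1}<4$. Hence
\[
2^{\lfloor r^2/4\rfloor}\le n\le4(r+1)\,2^{r^2/4}.
\]
It follows that, as $r\to\infty$,
\[
|\mu(\zero,\one)|\ \ge\ \frac{n^2}{16(r+1)^2\,2^{r/2}}\ =\ n^2\cdot2^{-(1+o(1))\sqrt{\log_2n}}.
\]
So the exponent $2$ cannot be lowered in Theorem~\ref{thm:Main}, Corollary~\ref{cor:Semimodular} or Theorem~\ref{thm:Groups}. For the same reason, $\sqrt{d_i}$ cannot be replaced in \eqref{eq:Main} by $d_i^{1/2+\varepsilon}$ for any $\varepsilon>0$.

The hypothesis on the chain in \eqref{eq:Main} also cannot be weakened to that of a chief chain. Consider the lattice of non-crossing partitions of $\{1,\dots,r+1\}$. It is supersolvable \cite{Hersh}, with a chief chain whose $i$th element has $\{1,\dots,i+1\}$ as a block and all other blocks singletons. Exactly $i$ atoms lie below $m_i$ but not below $m_{i-1}$. The right side of \eqref{eq:Main} would then exceed $\sqrt{r!}$, while the size of the lattice is a Catalan number less than $4^{r+1}$.

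In such a lattice the map $x\mapsto x\wedge m$ of Lemma~\ref{lem:Transpose} need not be onto $[\zero,m]$. Its image depends on the complement $a$, so a single permutation no longer serves all the complements at once.

\section{Questions}\label{sec:Questions}

The non-crossing partition lattices violate \eqref{eq:Main}, but they satisfy the quadratic bound, as their M\"obius numbers are again Catalan numbers. Our proof bounds $\mu(\zero,\one)$ in terms of the support alone, and this suggests a stronger form of Stanley's problem.

\begin{question}\label{q:Support}
Does every lattice $L$ satisfy $|\mu(\zero,\one)|\le|S(L)|^2$? Does every supersolvable lattice?
\end{question}

By Lemma~\ref{lem:Coatom} and Corollary~\ref{cor:Step}, a smallest counterexample to either part of Question~\ref{q:Support} has no modular coatom.

Even for lattices with a modular chain, a factor of lower order separates our upper bound from the example of Section~\ref{sec:Sharp}.

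\begin{question}
Does every $n$-element lattice with a maximal chain of modular elements satisfy $|\mu(\zero,\one)|\le n^2\cdot2^{-(1-o(1))\sqrt{\log_2n}}$?
\end{question}

\end{document}
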